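\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Deep Linear Networks for Matrix Completion --\\ Predicting the Training Outcome is PSPACE-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
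A deep linear network (DLN) trained from small initial conditions selects one of the many completions of a partially observed matrix. Norms, rank and Riemannian volume have each been proposed as the principle behind this selection. We prove two general obstructions at every finite depth $N\ge3$. First, predicting an entry of the training outcome is PSPACE-hard, even when one is handed two completions of minimal rank and promised that the outcome is one of them. Second, no function of the completed matrix always has the outcome as its unique minimizer. Both results follow from a realization theorem: training can be made to follow a regular real branch of an arbitrary polynomial system. They hold with overwhelming probability for rectangular networks with Gaussian initial conditions, and on an open cone of initial conditions for square networks.
\end{abstract}

\noindent\textbf{Key words.} implicit regularization, deep linear network, matrix completion, Riemannian gradient flow, PSPACE.

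\smallskip
\noindent\textbf{MSC codes.} 68T07, 37N40, 68Q17, 15A83

\section{Introduction}

\subsection{The deep linear network}
Write a partially observed matrix as a product of several factors, and fit the observations by gradient flow from small initial conditions. The flow selects a completion, although nothing in the loss favors one completion over another. This is the deep linear network (DLN) for matrix completion, a standard model of implicit regularization. The central question is which completion is selected.

Most of the proposed answers are variational. Gunasekar et al.~\cite{GWBNS} conjectured that the outcome minimizes the nuclear norm, and Li, Luo and Lyu~\cite{LLL} disproved this. Following~\cite{ACHL}, Razin and Cohen~\cite{RC} ruled out every norm and quasi-norm and suggested rank instead. Cohen, Menon and Veraszto~\cite{CMV} observed that rank leaves many candidates. They computed the volume form of the Riemannian metric of the DLN, and proposed that training chooses the completions of minimal rank that are surrounded by the most volume; see also~\cite{Menon}. For diagonal networks, a regularizer is indeed known explicitly~\cite{Woodworth}.

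We show that for the DLN this search cannot succeed in general, whatever the candidate. The set of completions of rank four can have many sheets. Training reaches one of them by following a long valley of the loss, and the valley can be made to carry out any computation that uses polynomial space.

\subsection{The dynamical systems}
Fix a depth $3\le N<\infty$. The weights are $W_N\in\R^{m\times n}$ and $W_{N-1},\dots,W_1\in\R^{n\times n}$, where $m\ge n$. The end-to-end matrix is $W=W_N\cdots W_1$, so the architecture does not restrict the rank. A \emph{completion problem} consists of a mask $\cB\in\{0,1\}^{m\times n}$ and data $\Phi$ that vanish off the mask. With $\circ$ the entrywise product and $\|\cdot\|$ the Frobenius norm, set
\[
\cP W=\cB\circ W,\qquad R(W)=\Phi-\cP W,\qquad E(W)=\tfrac12\|R(W)\|^2 .
\]
A \emph{completion} is a matrix with $E(W)=0$. Training is the gradient flow
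\begin{equation}\label{eq:up}
\dot W_j=-\tfrac1N\,\partial_{W_j}E(W),\qquad 1\le j\le N,
\end{equation}
where the factor $1/N$ only rescales time. As in~\cite{ACHL,RC,CMV}, the initial weights are balanced: $W_{j+1}^TW_{j+1}=W_jW_j^T$. This property persists, and the end-to-end matrix satisfies~\cite{ACH}
\begin{equation}\label{eq:down}
\dot W=\cA_W(R(W)),\qquad \cA_W(M)=\frac1N\sum_{j=1}^N(WW^T)^{\frac{N-j}N}\,M\,(W^TW)^{\frac{j-1}N}.
\end{equation}
Zeroth powers are identity matrices. The rank is conserved, and on each manifold of fixed rank \eqref{eq:down} is a Riemannian gradient flow~\cite{BRTW}.

We start from $W(0)=\eps Z$ and define the \emph{training outcome}, as in~\cite{GWBNS}, by
\[
W_\star(Z)=\lim_{\eps\to0}\ \lim_{t\to\infty}W(t).
\]
Our problems will have the following form.

\begin{definition}[Padded problems]
A problem is \emph{padded} if it has size $2d\times n$, with $n=d$ (the rectangular shape) or $n=2d$ (the square shape), and all observations lie in the upper left $d\times d$ block.

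Normalize $Z$ so that $\|Z\|_\op=1$. Let $\lambda_-$ be the least eigenvalue of the lower right $d\times d$ block of $(ZZ^T)^{1/N}$. Let $\lambda_+$ be the largest eigenvalue of the lower right $(n-d)\times(n-d)$ block of $(Z^TZ)^{1/N}$, with $\lambda_+=0$ if $n=d$. We call $Z$ \emph{admissible} if $\sqrt{\lambda_-}-\sqrt{\lambda_+}>2^{-d}$.
\end{definition}

Admissible matrices form an open cone. In the rectangular shape, \emph{a standard Gaussian matrix is admissible with probability $1-O(d\,2^{-d})$}. Indeed, $(ZZ^T)^{1/N}\succeq ZZ^T$ after normalization, so it suffices that the least singular value of the lower half of $Z$ exceed $2^{-d}\|Z\|_\op$. This singular value is below $t$ with probability at most $2.35\,t\sqrt d$~\cite{SST}, and $\|Z\|_\op>4\sqrt d$ has probability at most $e^{-d}$.

In the square shape, \eqref{eq:down} is the finite depth flow on $GL(2d)$ studied in~\cite{CMV}. For $d\ge2$ the cone contains $\left(\begin{smallmatrix}0&2^{-N}I\\ I&0\end{smallmatrix}\right)$, so it has positive Gaussian measure.

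For a padded problem and an admissible $Z$, training converges to a completion for every $\eps>0$ (Lemma~\ref{lem:pad}). Thus none of our results is due to a failure of optimization.

\subsection{Statement of results}
Throughout, the depth $3\le N<\infty$ and one of the two shapes are fixed.

\subsubsection{Can the training outcome be predicted?}
Deciding the truth of a quantified Boolean formula with matrix in conjunctive normal form is PSPACE-complete~\cite{SM}.

\begin{theorem}\label{thm:hard}
There is a polynomial-time algorithm that converts such a formula into a padded problem with rational data in $[-1,1]$, two rational completions $W^0$ and $W^1$, and an unobserved position $(i,j)$, with the following properties.
\begin{enumerate}
\item[(a)] $W^0$ and $W^1$ have rank four, and no completion has smaller rank.
\item[(b)] $W^0_{ij}=0$ and $W^1_{ij}\ge1$.
\item[(c)] For every admissible $Z$, the outcome $W_\star(Z)$ exists. It equals $W^1$ if the formula is true and $W^0$ if it is false.
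\end{enumerate}
\end{theorem}

Suppose that some principle assigns scores to completions and always gives the outcome a strictly better score than any other completion. The score may depend on the mask, the data and the depth. If two scores can be compared in polynomial time with an oracle $\mathcal O$, then Theorem~\ref{thm:hard} gives $\mathrm{PSPACE}\subseteq\mathrm P^{\mathcal O}$. Under the usual complexity assumptions, this excludes scores that are computed by solving NP-hard optimization problems. It also excludes scores that are computed with a $\#\mathrm P$ oracle, such as exponentially accurate integrals of an efficiently computable volume density.

The difficulty is different from that of finding a completion of low rank~\cite{HMRW}, since both candidates are supplied. Theorem~\ref{thm:hard} has precedents for other dynamics. Polynomial-space computations can be simulated by continuous Hopfield networks~\cite{SO}, by homotopy methods~\cite{GPS}, and by online gradient descent on a designed sequence of examples~\cite{CRW}. Here the model and the form of the loss are prescribed, the initial condition may be random, and the answer is read from the final prediction of the network.

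\subsubsection{Is there a regularizer?}
If the score may not depend on the mask, no complexity assumption is needed.

\begin{theorem}\label{thm:noreg}
For every $J\ge1$ there are padded problems $(\cB_b,\Phi)$ with common data $\Phi$, and matrices $W^b$ of rank four, both indexed by $b\in\{0,1\}^J$, with the following properties.
\begin{enumerate}
\item[(a)] Every $W^b$ is a completion of every one of the problems.
\item[(b)] For every admissible $Z$, the outcome of the problem $(\cB_b,\Phi)$ is $W^b$.
\item[(c)] There are $J$ positions, unobserved in all the problems, at which the entries of $W^b$ are $b_1,\dots,b_J$.
\end{enumerate}
\end{theorem}

Let $\mathcal R$ be any function of a matrix, possibly depending on $N$, $Z$ and $\Phi$. If the outcome always minimizes $\mathcal R$ among completions, then $\mathcal R$ takes the same value at all $2^J$ matrices $W^b$. It therefore says nothing about the $J$ predictions in (c). This applies to norms, rank, effective rank, the volume density of~\cite{CMV}, and any combination of them.

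Razin and Cohen~\cite{RC} treated norms and quasi-norms. Obstructions to more general regularizers are known for ReLU networks~\cite{VS} and for stochastic convex optimization~\cite{DFKL}. We borrow from these works the idea of comparing problems that share solutions.

\subsubsection{Training as path following}
A \emph{circuit} is a straight-line program with inputs $s\in\R$ and $x\in\R^\nu$, rational constants, and gates that add or multiply. Choose $\nu$ distinct gates as outputs. They define a polynomial map $F(s,x)\in\R^\nu$. Let $x^0\in\mathbb Q^\nu$ satisfy $F(0,x^0)=0$. The \emph{size} is the bit length of the circuit together with the values of its inputs and gates at $(0,x^0)$.

A smooth curve $x(s)$, $|s|\le10$, is an \emph{$\ell$-regular branch} if $x(0)=x^0$ and, along the curve, $F=0$, $|\det\partial_xF|\ge2^{-\ell}$, and all inputs and gates are bounded by $2^\ell$.

\begin{theorem}\label{thm:real}
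In time polynomial in the size and $\ell$, one can construct a padded problem $(\cB,\Phi)$ and a circuit for a map $(s,x)\mapsto W[s,x]$ into the matrices of rank four, with the following properties.
\begin{enumerate}
\item[(a)] $W[1,x]$ is a completion if and only if $F(1,x)=0$. No completion has rank less than four.
\item[(b)] For every gate $h$, an unobserved entry of $W[s,x]$ equals $2h(s,x)-2h(0,x^0)$.
\item[(c)] The entries of $\Phi$ are bounded by $2^{\poly(\mathrm{size})}$, independently of $\ell$. The matrix $\Phi$, the map $W[\cdot,\cdot]$ and the positions in (b) do not depend on which gates are chosen as outputs.
\item[(d)] If $x(s)$ is an $\ell$-regular branch, then $W_\star(Z)=W[1,x(1)]$ for every admissible $Z$.
\end{enumerate}
\end{theorem}

The proof must control training from the origin through four successive increases in rank. This is an instance of the saddle-to-saddle picture of~\cite{LLL,JGSHG}, and we prove the case that we need. The computation then takes place at fixed rank. Our results are thus consistent with greedy descriptions of training, which call gradient flow as a subroutine.

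These are worst-case results. The data have polynomial bit length but span exponentially separated scales. We do not treat $N=2$, $N=\infty$ or unbalanced weights. In the square shape we make no claim outside the admissible cone.

\subsection{Organization of the paper}
Section~\ref{sec:small} follows the flow from small initial conditions to a prescribed matrix of rank four. In Section~\ref{sec:plane} we encode circuits by points and lines and prove Theorem~\ref{thm:real}. Section~\ref{sec:mono} deduces Theorems~\ref{thm:noreg} and~\ref{thm:hard}. Section~\ref{sec:concl} concludes.

\section{Dynamics from small initial conditions}\label{sec:small}
In this section the problem is padded, $Z$ is admissible and $\|Z\|_\op=1$. We write $R=R(W(t))$ and $\alpha=1-2/N>0$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $W$, with singular vectors $u_i,v_i$. By \cite[Thm.~3]{ACHL} and \eqref{eq:down}, for almost every $t$,
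\begin{equation}\label{eq:sv}
\dot\sigma_i=\sigma_i^{1+\alpha}\,u_i^TRv_i,\qquad
-\dot E=\langle R,\cA_WR\rangle\ge\sum_i\sigma_i^{1+\alpha}(u_i^TRv_i)^2 .
\end{equation}
In particular, the nonzero singular values satisfy
\begin{equation}\label{eq:slow}
\Big|\frac{d}{dt}\sigma_i^{-\alpha}\Big|\le\alpha\|R\|.
\end{equation}
For a matrix $M$, let $M^\circ$ be obtained by setting to zero the rows and columns that contain no observed position.

\subsection{Convergence for padded problems}
Conserved quantities keep the flow nondegenerate. Arguments of this kind appear in~\cite{MVM}.

\begin{lemma}[Conserved rows and columns]\label{lem:pad}
For all $t\ge0$, with $C_d$ depending only on $d$,
\begin{equation}\label{eq:pad}
\|W-W^\circ\|\le C_d\,\eps^{1/N}\|W\|^{1-1/N},\qquad -\dot E\ge N^{-1}2^{-2Nd}\,\eps^{1+\alpha}\|R\|^2 .
\end{equation}
Consequently, $W(t)$ converges to a completion.
\end{lemma}

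\begin{proof}
The rows of $W_N$ and the columns of $W_1$ whose indices carry no observation are constant under \eqref{eq:up}. They have size $O(\eps^{1/N})$, and every layer has operator norm $\|W\|_\op^{1/N}$. This gives the first bound.

Balancedness gives $W_NW_N^T=(WW^T)^{1/N}$ and $W_1^TW_1=(W^TW)^{1/N}$. The last $d$ rows of $W_N$ show that $\sigma_d(W_1)=\sigma_d(W_N)\ge\eps^{1/N}\sqrt{\lambda_-}$. Let $q$ be a unit vector supported on the first $d$ coordinates. The span of $q$ and the last $n-d$ coordinate vectors has dimension $n-d+1$. It therefore contains a unit vector $w$ with $\|W_1w\|\ge\sigma_d(W_1)$. Since $\|W_1w\|\le\|W_1q\|+\eps^{1/N}\sqrt{\lambda_+}$, we obtain $\|W_1q\|\ge2^{-d}\eps^{1/N}$. By Jensen's inequality,
\[
q^T(W^TW)^{(N-1)/N}q\ge2^{-2Nd}\eps^{1+\alpha}.
\]
Applying this to the rows of $R$ in the term $j=N$ of \eqref{eq:down} gives the second bound.

Thus $E$ decays exponentially. The speed of \eqref{eq:up} is a constant multiple of $(-\dot E)^{1/2}$, which is then integrable by the Cauchy--Schwarz inequality on unit intervals.
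\end{proof}

\subsection{Data with four separated modes}
Suppose that
\[
\Phi=\sum_{k=1}^4\mu_kp_kq_k^T+\Psi,\qquad \mu_1=1,
\]
where the $p_k$ are orthonormal and so are the $q_k$. Let $\Phi_k=\sum_{l\le k}\mu_lp_lq_l^T$.

\begin{proposition}[Arrival at rank four]\label{prop:arrive}
There is a constant $C_0=C_0(N)$ with the following property. Let $\Lambda\ge100\cdot2^d$ and $0<\rho<1$, and assume:
\begin{enumerate}
\item[(H1)] $\cP(p_kq_k^T)=p_kq_k^T$ for each $k$.
\item[(H2)] $\|\cP\xi\|\ge\|\xi\|/\Lambda$ for each $\xi=\xi^\circ$ that is tangent at $\Phi_3$ to the manifold of rank three.
\item[(H3)] $0<\mu_{k+1}\le(\mu_k/\Lambda)^{C_0}$ for $k\le3$, and $\|\Psi\|\le(\rho\mu_4/\Lambda)^{C_0}$.
\end{enumerate}
Then for all small $\eps$ there is a time at which $\|W-\Phi_4\|\le\rho$ and $\sigma_5=O(\eps)$.
\end{proposition}

We will prove by induction on $k$ that there is a time at which
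\begin{equation}\label{eq:ind}
\|W-\Phi_k\|\le\rho_k,\qquad \sigma_{k+1}\le(\Lambda/\mu_k)^C\eps ,
\end{equation}
where $\rho_k=\mu_k\Lambda^{-4}$ for $k\le3$ and $\rho_4=\rho$. The induction starts from $\sigma_1(0)=\eps$.

Fix $k$, and write $\mu=\mu_k$, $p=p_k$, $q=q_k$ and $L=\Lambda/\mu$. In the rest of this section, $C$ and the constants in $O(\cdot)$ depend only on $N$, unless the argument of $O(\cdot)$ is $\eps$. The symbol $o(1)$ refers to $\eps\to0$ with the problem fixed. We use a small parameter $\tau=(\rho_k/L)^{C_1}$. The exponent $C_1$ is chosen large compared with all the constants $C$, and then $C_0$ is chosen large compared with $C_1$. Thus (H1) and (H3) give
\begin{equation}\label{eq:tail}
\|R(\Phi_{k-1})-\mu pq^T\|\le\tau\mu,\qquad \|\Psi\|\le\tau\mu,\qquad \mu\le\mu_{k-1}\Lambda^{-6}\quad(k\ge2).
\end{equation}

\subsection{Geometry near a plateau}
For $k\ge2$, let $\cN$ be the compact set of matrices $X'=(X')^\circ$ of rank $k-1$ with $\|X'-\Phi_{k-1}\|\le\mu_{k-1}\Lambda^{-2}$. For $k=1$, let $\cN=\{0\}$. Set $E_*=\min_{\cN}E$.

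\begin{lemma}[Plateau estimates]\label{lem:plateau}
Let $k\ge2$ and $X',X''\in\cN$. Put $\Delta=X''-X'$, and let $\Pi$ be the orthogonal projection onto the tangent space at $X'$ to the manifold of rank $k-1$.
\begin{enumerate}
\item[(a)] $\|\Delta-\Pi\Delta\|\le2\|\Delta\|^2/\mu_{k-1}$ and $\|\Delta\|\le2\Lambda\|\cP\Delta\|$.
\item[(b)] $\|\cP(X'-\Phi_{k-1})\|^2\le4(E(X')-E_*)+8\tau^2\mu^2$.
\item[(c)] If $\|R(X')\|\le3\mu_{k-1}\Lambda^{-4}$, then $E(X')-E_*\le4\Lambda^2\|\Pi R(X')\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A matrix of rank $k-1$ whose upper left block of order $k-1$ is invertible satisfies $M_{22}=M_{21}M_{11}^{-1}M_{12}$. In singular bases of $X'$, this gives the first bound. In singular bases of $\Phi_{k-1}$, it shows that on $\cN$ the normal block is a $3\Lambda^{-2}$-Lipschitz function of the tangential blocks. The tangent space at $\Phi_{k-1}$ is contained in that at $\Phi_3$, so (H2) gives the second bound.

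(b) Take $\Delta=X'-\Phi_{k-1}$. We have
\[
E(X')=E(\Phi_{k-1})-\Big\langle\sum_{l\ge k}\mu_lp_lq_l^T,\Delta\Big\rangle-\langle\Psi,\cP\Delta\rangle+\tfrac12\|\cP\Delta\|^2 .
\]
The sum is normal at $\Phi_{k-1}$. By (a) and \eqref{eq:tail}, its pairing with $\Delta$ is at most $\frac18\|\cP\Delta\|^2$. The term with $\Psi$ is at most $\frac18\|\cP\Delta\|^2+2\|\Psi\|^2$. Now use $E(\Phi_{k-1})\ge E_*$.

(c) Let $X''$ minimize $E$ on $\cN$. By (a),
\[
E(X')-E_*=\langle R(X'),\Delta\rangle-\tfrac12\|\cP\Delta\|^2\le\|\Pi R(X')\|\,\|\Delta\|-\frac{\|\Delta\|^2}{16\Lambda^2}.
\]
Maximizing over $\|\Delta\|$ gives the claim.
\end{proof}

Start the flow at a time when \eqref{eq:ind} holds for $k-1$, or at time zero if $k=1$. Write $W=X+Y$, where $X$ is the sum of the first $k-1$ terms of the singular value decomposition. We claim that $X^\circ\in\cN$ as long as $\|Y\|\le2\mu$.

Only $k\ge2$ needs proof. While $X^\circ\in\cN$, we have $\sigma_{k-1}\ge\mu_{k-1}/2>\|Y\|$, so $X$ is continuous. By \eqref{eq:pad}, $X-X^\circ=o(1)$. Since $\|R\|$ decreases, $\|R\|\le\mu_{k-1}\Lambda^{-4}+2\mu$. Hence both $\|R(X^\circ)\|$ and $\|\cP(X^\circ-\Phi_{k-1})\|$ are at most $3\mu_{k-1}\Lambda^{-4}$. By Lemma~\ref{lem:plateau}(a), $\|X^\circ-\Phi_{k-1}\|\le6\mu_{k-1}\Lambda^{-3}$. So $X^\circ$ cannot reach the boundary of $\cN$.

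We measure progress by the increasing function $D=E_*-E(W)$. Expanding $R(X^\circ)=R+\cP Y$ gives
\begin{equation}\label{eq:key}
\langle R,Y\rangle=D+\big(E(X^\circ)-E_*\big)-\tfrac12\|\cP Y\|^2\ \ge\ D-\tfrac12\|Y\|^2 .
\end{equation}

\subsection{Escape from a plateau and the proof of Proposition~\ref{prop:arrive}}
\begin{proof}[Proof of Proposition~\ref{prop:arrive}]
\emph{Step 1: relaxation.} We first reach a time at which
\begin{equation}\label{eq:relax}
D\ge-L^C\eps,\qquad \|Y\|\le L^C\eps .
\end{equation}
For $k=1$ this holds initially. Let $k\ge2$. By \eqref{eq:slow}, $\|Y\|\le L^C\eps$ persists for a time $\log^2(1/\eps)$. The terms $j=1$ and $j=N$ of \eqref{eq:down} give
\[
-\dot E\ge N^{-1}\sigma_{k-1}^{1+\alpha}\sum_{i<k}\big(\|R^Tu_i\|^2+\|Rv_i\|^2\big).
\]
The column and row spaces of $X^\circ$ are spanned by the truncations of these $u_i$ and $v_i$. The truncation changes them by $o(1)$ and does not change $R^Tu_i$ or $Rv_i$. Thus $-\dot E\ge c\|\Pi R\|^2$, where $\Pi$ is taken at $X^\circ$ and $c>0$ is independent of $\eps$. Lemma~\ref{lem:plateau}(c) now yields $-\dot E\ge c'(E-E_*-L^C\eps)$ with $c'>0$ independent of $\eps$. This proves \eqref{eq:relax}.

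\smallskip
\emph{Step 2: one singular value escapes.} From now on $\|R\|\le2\mu$, since $E_*\le E(\Phi_{k-1})\le\frac12(1+\tau)^2\mu^2$. In this step we follow the flow until $\|Y\|=\tau\mu$. By \eqref{eq:key}, $E(X^\circ)-E_*\le3\tau\mu^2$ during this time. Lemma~\ref{lem:plateau}(b) and \eqref{eq:tail} give
\begin{equation}\label{eq:Rone}
\|R-\mu pq^T\|\le5\sqrt\tau\,\mu .
\end{equation}
Introduce
\[
f=D/\mu,\qquad g=p^TYq,\qquad S=\sum_{i\ge k}\sigma_i^{2/N}.
\]
By \eqref{eq:sv} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:S}
\dot S=\tfrac2N\langle R,Y\rangle,\qquad \langle R,Y\rangle^2\le S\dot D,\qquad \|Y\|\le S^{N/2}.
\end{equation}

By \eqref{eq:pad} and \eqref{eq:Rone}, $\dot D\ge L^{-C}\eps^{1+\alpha}$. Hence $f\ge\eps$ after a time at most $L^C\eps^{-\alpha}$. Up to the first such time, $D$ increases by at most $L^C\eps$. By \eqref{eq:S}, $\sqrt S$ increases by at most $(L^C\eps^{-\alpha}\cdot L^C\eps)^{1/2}=L^C\eps^{1/N}$. We therefore reach a time $t'$ at which
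\[
f\ge\eps,\qquad S\le K\eps^{2/N},
\]
where $1\le K\le L^C$ does not depend on $\tau$. Put $\vartheta=\sqrt\tau\,(K+3)^{N/2}$, which is small.

Continue from $t'$ for as long as $S\le(K+3)f^{2/N}$. Then $\sqrt\tau\|Y\|\le\vartheta f$, so \eqref{eq:key} and \eqref{eq:Rone} give
\begin{equation}\label{eq:fg}
\langle R,Y\rangle=\mu g+O(\vartheta\mu f),\qquad \sigma_k\ge g\ge(1-O(\vartheta))f .
\end{equation}
We need a lower bound on $\dot f$. Let $a_i=p^T(YY^T)^{i/N}p$ and $b_i=q^T(Y^TY)^{i/N}q$. Then $a_0=b_0=1$. For $0<i<N$, the Cauchy--Schwarz inequality gives $a_{N-i}b_i\ge g^2$. By the inequality of arithmetic and geometric means,
\[
\langle pq^T,\cA_Y(pq^T)\rangle=\frac1N\sum_{j=1}^Na_{N-j}b_{j-1}\ge\Big(\prod_{i=1}^{N-1}a_{N-i}b_i\Big)^{1/N}\ge g^{1+\alpha}.
\]
As quadratic forms, $\cA_W\succeq\cA_Y$ and $0\preceq\cA_Y\preceq\|Y\|^{1+\alpha}$. The triangle inequality for the seminorm of $\cA_Y$, with \eqref{eq:Rone}, now yields
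\begin{equation}\label{eq:fdot}
\dot f\ge(1-O(\vartheta))\,\mu g^{1+\alpha}.
\end{equation}
It follows that $\frac d{dt}f^{2/N}=\frac2Nf^{-\alpha}\dot f\ge(1-O(\vartheta))\frac2N\mu g$. Comparing this with $\dot S\le(1+O(\vartheta))\frac2N\mu g$, we obtain
\begin{equation}\label{eq:comp}
S\le K\eps^{2/N}+(1+O(\vartheta))f^{2/N}.
\end{equation}
The right side is at most $(K+2)f^{2/N}$, so the assumed bound on $S$ never fails. By \eqref{eq:fg} and \eqref{eq:fdot}, $\dot f\ge\mu f^{1+\alpha}/2$ and $f\le2\|Y\|$. Thus $\|Y\|$ does reach $\tau\mu$.

Next we bound $\sigma_{k+1}$. By \eqref{eq:fg} and \eqref{eq:comp},
\[
\sigma_{k+1}^{2/N}\le K\eps^{2/N}+O(\vartheta)f^{2/N}.
\]
Let $t''>t'$ be the time at which $f=(K/\vartheta)^{N/2}\eps$. Then $\sigma_{k+1}(t'')\le(CK)^{N/2}\eps$. The remainder of this step lasts at most $2f(t'')^{-\alpha}/(\alpha\mu)$. By \eqref{eq:slow}, $\sigma_{k+1}^{-\alpha}$ changes in that time by at most $4f(t'')^{-\alpha}$. Since $\vartheta$ is small, this is less than half of its value at $t''$. Hence $\sigma_{k+1}\le L^C\eps$ at the end of the step.

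At that time $\sigma_k=\tau\mu-o(1)$. By \eqref{eq:comp},
\begin{equation}\label{eq:aligned}
D\ge(1-\eta)\mu\sigma_k,\qquad\text{where } \eta=C\vartheta\le L^C\sqrt\tau .
\end{equation}

\smallskip
\emph{Step 3: growth to full size.} On time intervals of bounded length, \eqref{eq:slow} preserves the bound $\sigma_{k+1}\le L^C\eps$. Write $\sigma=\sigma_k$ and $r=u_k^TRv_k$, and set
\[
Q=\frac D\sigma+\frac\sigma2 .
\]
(A ratio of this kind is also the control function in~\cite{KMP}.) Inequality \eqref{eq:key} says that $r\ge Q-\sigma-o(1)$. By \eqref{eq:sv}, whenever $r\ge0$,
\[
\dot Q\ge\sigma^\alpha r\,(r-Q+\sigma)\ge-o(1).
\]
Initially $Q\ge(1-\eta)\mu$. As long as $Q\ge(1-2\eta)\mu$ and $\sigma\le(1-3\eta)\mu$, we have $r\ge\eta\mu/2$. Therefore $\sigma$ reaches $(1-3\eta)\mu$ in a time bounded independently of $\eps$, with $Q\ge(1-2\eta)\mu$.

At this time $D\ge(\frac12-5\eta)\mu^2$, so $E\le7\eta\mu^2$. By \eqref{eq:tail},
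\[
\|\cP(W-\Phi_k)\|\le5\sqrt\eta\,\mu .
\]
In particular, $p^TWq\ge(1-5\sqrt\eta)\mu$ by (H1). Put $e=\|Y-\mu pq^T\|$ and $\Delta=X^\circ-\Phi_{k-1}$, so that $\Delta=0$ if $k=1$. For $k\ge2$, Lemma~\ref{lem:plateau}(a) gives
\[
\|\Delta\|\le2\Lambda(e+5\sqrt\eta\,\mu),\qquad |p^TXq|=|p^T\Delta q|\le2\|\Delta\|^2/\mu_{k-1}.
\]
Since $\|Y\|\le\mu$, these bounds and \eqref{eq:tail} imply
\[
e^2\le2\mu(\mu-p^TYq)\le10\sqrt\eta\,\mu^2+32\Lambda^{-4}(e^2+25\eta\mu^2).
\]
Hence $e\le C\eta^{1/4}\mu$, and $\|W-\Phi_k\|\le L^C\tau^{1/8}+o(1)\le\rho_k$. This proves \eqref{eq:ind}.
\end{proof}

\section{Matrix completion as plane geometry}\label{sec:plane}
We now construct the problem in Theorem~\ref{thm:real}. Arithmetic is performed with points and lines, following von Staudt's classical method, which also underlies Mn\"ev's universality theorem~\cite{Mnev}. The additional requirement here is that the configuration at $s=0$ must satisfy the hypotheses of Proposition~\ref{prop:arrive}.

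\subsection{Circuits as straightedge constructions}
Subtract from every input and gate its value at $(0,x^0)$. If two values are $c+h$ and $c'+h'$, their shifted product is $c'h+ch'+hh'$. We may thus assume that $x^0=0$, that the only constant value is zero, and that the operations are $h+ch'$, with $c$ rational, and $hh'$. The size changes polynomially.

A \emph{line of type} $(\beta_1,\beta_2,\chi)$, where $\chi\in\{0,1\}$, is a set of points $(a,b)\in\R^2$ given by
\begin{equation}\label{eq:line}
y(1+\chi a)+\beta_1a+\beta_2b=0 .
\end{equation}
The type is fixed and $y$ is the parameter of the line. The type $(\beta_1,\beta_2,0)$ is a family of parallel lines, and the type $(0,1,1)$ consists of lines through $(-1,0)$. We allow two moves: draw a new line of a given type through an existing point, or mark a new point at the intersection of two existing lines.

Begin with the origin, and draw the two axes through it. For each input $h\in\{s,x_1,\dots,x_\nu\}$, take a vertical \emph{input line} of type $(1,0,0)$ with parameter $-h$. It meets the horizontal axis at $(h,0)$. We call the input line for $s$ the \emph{clock line}. Every value $h$ will be represented by the point $(h,0)$, using the following constructions.
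\begin{itemize}
\item \emph{Lifting.} The line of type $(c,1,0)$ through $(h',0)$ meets the vertical axis at $(0,ch')$.
\item \emph{Sums.} The horizontal line through $(0,ch')$ meets the vertical line through $(h,0)$ at $(h,ch')$. The line of type $(1,1,0)$ through this point meets the horizontal axis at $(h+ch',0)$.
\item \emph{Products.} The line of type $(0,1,1)$ through $(0,h')$ meets the vertical line through $(h,0)$ at $(h,h'+hh')$. The line of type $(1,1,0)$ through this point meets the horizontal axis at $(h+h'+hh',0)$. Two subtractions give $(hh',0)$.
\end{itemize}
Whenever we draw a line, the coefficient $1+\chi a$ of $y$ in \eqref{eq:line} equals one. Whenever we intersect two lines, the linear system for $(a,b)$ has determinant $\pm1$. All coordinates and parameters are polynomials in $(s,x)$ that vanish at $(0,0)$. The equation $F_i=0$ says that the $i$th output point lies on the vertical axis.

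\subsection{The completion problem}
We assign a vector in $\R^4$ to each row and each column, and let $W[s,x]$ be the matrix of their inner products. The construction has parameters $M_1\gg M_2\gg M_3\gg1\gg\delta>0$, to be chosen below. The vectors are:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
\hline
anchor rows & $o=(1,0,0,0)$,\quad $r_2=(0,M_2,0,0)$,\quad $r_3=(0,0,M_3,0)$,\\
 & $g_\chi=(-\chi,0,0,1)$ for $\chi=-1,0,1$\\
one row per marked point & $(1,a,b,a)$\\
drive row & $(\delta,0,0,0)$\\
\hline
anchor columns & $c_1=(M_1,0,0,0)$,\quad $c_\pm=(0,\pm1,0,1)$,\quad $c_3=(0,\gamma,1,0)$\\
one column per line & $(y,\beta_1,\beta_2,\chi y)$\\
\hline
\end{tabular}
\end{center}
Here $\gamma=-\sum\beta_1\beta_2$, summed over all lines, and the row $o$ represents the origin. The inner product of a point and a line is the left side of \eqref{eq:line}.

Let $d$ be the number of columns. The axes and the operations contribute more lines than points, and so there are at most $d$ rows. We pad with zero vectors to size $2d\times n$. The observed entries are the following.
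\begin{enumerate}
\item Each anchor row and the drive row are observed in all four anchor columns.
\item Each marked point is observed in the columns $c_1$ and $c_-$, with values $M_1$ and $0$.
\item Each line is observed in the rows $r_2$, $r_3$ and $g_\chi$, with values $M_2\beta_1$, $M_3\beta_2$ and $0$.
\item Each incidence used in a move is observed, with value $0$.
\item Each output point is observed in the column of the vertical axis, with value $0$.
\item The drive row is observed in the column of the clock line, with value $-\delta$.
\end{enumerate}
In item 1 the values are the inner products of the listed vectors. The matrix $W[s,x]$ always fits the observations in items 1--4. Its entries in item 5 are $F_i(s,x)$, and its entry in item 6 is $-\delta s$. The fully observed anchor block has rank four. This proves Theorem~\ref{thm:real}(a). The entry of the point $(h,0)$ in the column $c_+$ is unobserved and equals $2h$, which proves (b). The choice of outputs affects only the positions of some observed zeros.

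\subsection{Regularity and spectral decomposition}
Consider the matrices $W=W^\circ$ of rank four whose anchor block has rank four. Each has a unique factorization $W=UV^T$, with four-column factors, in which the vectors of the anchor columns are those prescribed above. We use the remaining entries of $U$ and $V$, outside the padding, as coordinates $(s,w)$. Here $-s$ is the first entry of the vector of the clock line.

Let $\widehat F(s,w)$ be the vector of residuals in items 1--5. From now on, assume that $x(s)$ is an $\ell$-regular branch, and let $(s,\bar w(s))$ be the coordinates of $W[s,x(s)]$. Then $\widehat F(s,\bar w(s))=0$.

\begin{lemma}[Regularity]\label{lem:reg}
If $M_1,M_2,M_3\ge1$ and $\delta\ge0$, then $\partial_w\widehat F$ is a square matrix, and $|\det\partial_w\widehat F(s,\bar w(s))|\ge2^{-\ell}$ for $|s|\le10$.
\end{lemma}

\begin{proof}
First hold fixed the parameters of the input lines. In the order of construction, the equations in items 1--4 form a block triangular system for the remaining coordinates. The diagonal blocks have absolute determinant $2M_1$ for an anchor row or the drive row, $M_2M_3$ for a line, and $M_1$ for a point. Eliminating these coordinates leaves the equations in item 5 as functions of $x$. Their Jacobian is $-\partial_xF$.
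\end{proof}

Let $W^{\rm st}=UV^T$ be the matrix $W[0,0]$ with $\delta$ set to zero. Write $U_k$ and $V_k$ for the columns of its factors.

\begin{lemma}[The starting matrix]\label{lem:start}
The vectors $U_k$ are mutually orthogonal, and so are the $V_k$. Their directions do not depend on $M_1,M_2,M_3$. Each $U_kV_k^T$ is supported on the mask, and $\|\Phi-W^{\rm st}\|\le2M_1\delta$. Moreover, (H2) holds for $\sum_{k\le3}U_kV_k^T$ with $\Lambda=2^{\poly(\mathrm{size})}$.
\end{lemma}

\begin{proof}
At the start, every point has vector $(1,0,0,0)$ and every line has vector $(0,\beta_1,\beta_2,0)$. Thus $U_1V_1^T$ is supported in the column $c_1$. The terms $U_2V_2^T$ and $U_3V_3^T$ are supported in the rows $r_2$ and $r_3$. The term $U_4V_4^T$ is supported in the anchor block. All their nonzero entries are observed. The numbers $M_1,M_2,M_3$ enter only as factors of $V_1,U_2,U_3$.

The only pairs whose supports overlap are the following, and
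\[
U_1\cdot U_4=-\sum_\chi\chi=0,\qquad V_2\cdot V_4=1-1=0,\qquad V_2\cdot V_3=\gamma+\sum\beta_1\beta_2=0 .
\]
The difference $\Phi-W^{\rm st}$ has just two nonzero entries, $M_1\delta$ and $-\delta$, both in the drive row.

Let $T$ be the space of tangent vectors in (H2). It does not depend on the $M_k$, so we may set $M_k=1$. Suppose that $\xi\in T$ and $\cP\xi=0$. Since $\xi$ is also tangent at $W^{\rm st}$, we can write $\xi=\dot UV^T+U\dot V^T$ in our coordinates. By item 1, the vectors of the anchor rows do not vary.

If $\pi$ is orthogonal to $U_1,\dots,U_4$, then $0=\pi^T\xi V_4=(\pi\cdot\dot U_4)\|V_4\|^2$. Hence $\dot U_4$ is a linear combination of the $U_k$. It vanishes on the anchor rows, whose vectors span $\R^4$, so $\dot U_4=0$. Now consider the vector $u$ of the point $(s,0)$. The observation in the column $c_-$ gives $\dot u_2=\dot u_4=0$, and the incidence with the clock line gives $\dot s=\dot u_2=0$. By Lemma~\ref{lem:reg}, $\dot w=0$. Thus $\cP$ is injective on $T$.

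The orthogonal projection $\Pi$ onto $T$ is a rational matrix of polynomial bit length. So is the positive definite matrix $\Pi\cP\Pi+(I-\Pi)$. Its eigenvalues are at most one, so the least of them is at least its determinant, which is at least $2^{-\poly(\mathrm{size})}$.
\end{proof}

Choose an integer $\Lambda=2^{\poly(\mathrm{size})}$ that is at least $100\cdot2^d$ and is valid in Lemma~\ref{lem:start} for every choice of outputs. Put $M_4=1$ and $\mu_k=\|U_k\|\|V_k\|$. Enlarging $\Lambda$, we may assume that $1\le\mu_k/M_k\le\Lambda$. We take $M_1/M_2$, $M_2/M_3$ and $M_3$, in this order, to be sufficiently large fixed powers of $\Lambda$. Then the ratios $\mu_k/\mu_1$ satisfy (H3).

Multiplying $\Phi$ by a positive constant amounts to rescaling $W$, $\eps$ and time. Proposition~\ref{prop:arrive} therefore applies to $\Phi/\mu_1$, and gives the following statement:
\begin{equation}\label{eq:arrive}
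\begin{gathered}
\text{if } \delta\le(\rho/M_1)^{C}\text{ with } C=C(N), \text{ then for all small $\eps$ there is a time $t_\eps$}\\
\text{at which } \|W-W^{\rm st}\|\le\rho \text{ and } \sigma_5(W)=O(\eps).
\end{gathered}
\end{equation}
It remains to choose $\rho$ and $\delta$.

\subsection{The valley and the proof of Theorem~\ref{thm:real}}
By Lemma~\ref{lem:reg} and Cramer's rule, there is a number $L=2^{\poly(\mathrm{size},\ell)}$ that bounds $d$, $M_1$, $|\gamma|$, $\|\bar w(s)\|$ and $\|\partial_w\widehat F(s,\bar w(s))^{-1}\|$. It is uniform in $|s|\le10$ and $\delta\in[0,1]$. Consider the tube
\[
\cT=\{(s,w):\ |s|\le10,\ \|w-\bar w(s)\|\le1/(2L)\}.
\]
The residual is quadratic in the coordinates, with a Taylor remainder at most the squared norm of the increment. Hence on $\cT$,
\begin{equation}\label{eq:tube}
\|w-\bar w(s)\|\le2L\|\widehat F\|\le2L\|R\|.
\end{equation}

The coordinates are recovered from $W$ by inverting two $4\times4$ matrices: that of the anchor columns and that of the rows $o,r_2,r_3,g_0$. So on $\cT$ the coordinate map and its inverse have derivatives bounded by $L^C$, and $L^{-C}\le\sigma_4\le\sigma_1\le L^C$. On the tangent space, the eigenvalues of $\cA_W$ lie between $\sigma_4^{1+\alpha}/N$ and $\sigma_1^{1+\alpha}$. The flow \eqref{eq:down} preserves the rank and the condition $W=W^\circ$. In coordinates it therefore reads
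\begin{equation}\label{eq:coord}
\frac d{dt}(s,w)=-G(s,w)\nabla E,\qquad L^{-C}\preceq G\preceq L^C .
\end{equation}
We take $\rho$ to be a sufficiently large fixed power of $1/L$, and then $\delta$ to be a sufficiently large fixed power of $\rho$. In particular, \eqref{eq:arrive} applies and $\|\Phi-W^{\rm st}\|\le\rho$.

\begin{lemma}[The floor of the valley]\label{lem:floor}
At every point of $\cT$ with $\|R\|\le3\delta$, we have $|s|<7$, and the Jacobian of the full residual with respect to $(s,w)$ is invertible.
\end{lemma}

\begin{proof}
Let $u$ be the vector of the drive row and $v$ the vector of the clock line. The observations in the anchor columns give
\[
|u_1-\delta|\le3\delta/M_1,\qquad |u_2|\le3\delta/\sqrt2,\qquad \|u\|\le L^C\delta .
\]
By \eqref{eq:tube}, $v$ is within $6L\delta$ of $(-s,1,0,0)$. The residual in item 6 is therefore $-\delta+su_1-u_2$, up to an error $L^C\delta^2$. Since it is at most $3\delta$ in absolute value and $M_1\ge100$, we obtain $|s|<7$.

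Consider a variation that leaves all residuals fixed. By item 1, it fixes the vectors of the anchor rows and the drive row. Then $\dot v$ is orthogonal to $u$ and to the current vectors of the rows $r_2,r_3,g_0$. The determinant of these four vectors is $M_2M_3u_1$, up to an error $L^C\delta^2$, so it is nonzero. Hence $\dot v=0$ and $\dot s=0$. Finally, $\partial_w\widehat F$ is invertible at points so close to the curve, so $\dot w=0$.
\end{proof}

\begin{lemma}[Following the valley]\label{lem:valley}
A trajectory that starts at a matrix $W=W^\circ$ of rank four with $\|W-W^{\rm st}\|\le\rho$ stays in $\cT$ and converges to $W[1,x(1)]$.
\end{lemma}

\begin{proof}
We have $\|\bar w'(s)\|\le L^C$. So the initial point lies in $\cT$, with $|s|\le1/4$ and $\|R\|\le2\rho$. Since $\|R\|$ decreases, \eqref{eq:tube} shows that the trajectory can leave $\cT$ only through $|s|=10$.

Suppose that $|s|\le1/2$ and $\|R\|\ge3\delta$. The residual at $(s,\bar w(s))$ has norm $\delta|1-s|\le\|R\|/2$. Taylor's formula and \eqref{eq:tube} give
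\[
\partial_wE\cdot(w-\bar w(s))\ge\|R\|\Big(\tfrac12\|R\|-\|w-\bar w(s)\|^2\Big)\ge\tfrac14\|R\|^2 .
\]
Hence $\|\nabla E\|\ge\|R\|/(8L)$. By \eqref{eq:coord}, in this regime $\|R\|$ decays exponentially and the speed is at most $-L^C\frac d{dt}\|R\|$. The distance traveled is at most $L^C\rho<1/4$. Thus $\|R\|$ falls to $3\delta$ before $|s|$ reaches $1/2$.

From then on, Lemma~\ref{lem:floor} confines the trajectory to a compact subset of the interior of $\cT$. Its limit points are critical points of $E$. By the same lemma, they have $R=0$. Then $w=\bar w(s)$ by \eqref{eq:tube}, and $s=1$ by item 6.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
We have proved (a) and (b). The numbers $M_k$ depend only on the size, and $\delta$ depends only on the size and $\ell$. All have polynomial bit length. This proves (c) and the bound on the running time.

For (d), put $W^\dagger=W[1,x(1)]$. We first show that $W^\dagger$ is stable under perturbations of any rank. By Lemma~\ref{lem:floor}, $\cP$ maps the tangent space at $W^\dagger$ onto the matrices supported on the mask. Hence $\cA_{W^\dagger}$ is positive definite on these matrices. Since $\cA_W$ is continuous in $W$, there are $c>0$ and a neighborhood of $W^\dagger$ on which
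\[
-\dot E\ge c\|R\|^2,\qquad \|\dot W\|\le\|R\|/c .
\]
A trajectory that starts at a small distance $\kappa$ from $W^\dagger$ thus has total length at most $\kappa/c^2$.

Now take any sequence $\eps\to0$. The weights at the times $t_\eps$ in \eqref{eq:arrive} are balanced and bounded, so they converge along a subsequence. By \eqref{eq:arrive} and \eqref{eq:pad}, the product of the limiting weights satisfies the hypothesis of Lemma~\ref{lem:valley}. Its trajectory converges to $W^\dagger$. Solutions of \eqref{eq:up} depend continuously on their initial conditions over finite times. Together with the stability just proved, this shows that $\lim_{t\to\infty}W(t)\to W^\dagger$ along the subsequence. Since the sequence was arbitrary, $W_\star(Z)=W^\dagger$.
\end{proof}

\section{Monodromy and computation}\label{sec:mono}
We now choose the polynomial system. Complex unknowns and equations stand for pairs of real ones. Both applications contain the equation
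\begin{equation}\label{eq:zeta}
(1-is)\zeta=1+is,
\end{equation}
whose solution $\zeta=e^{2i\arctan s}$ moves from $1$ to $i$ as $s$ goes from $0$ to $1$. Its real Jacobian in $\zeta$ has determinant $1+s^2$.

\subsection{Square roots and the proof of Theorem~\ref{thm:noreg}}
\begin{proof}[Proof of Theorem~\ref{thm:noreg}]
Let $\omega=\zeta^4$. For $1\le j\le J$, introduce unknowns $z_j\in\mathbb C$ and $\lambda_j\in\R$, with base values $1$ and $0$. One circuit computes \eqref{eq:zeta}, the quantities $(1-\re z_j)/4$, and the expressions
\[
z_j^2-\re\omega-i\lambda_j,\qquad F_j^0=\lambda_j-1+\re\omega,\qquad F_j^1=\lambda_j-\im\omega .
\]
For $b\in\{0,1\}^J$, choose as equations \eqref{eq:zeta}, the equations for $z_j^2$, and $F_j^{b_j}=0$.

In either case $|z_j^2|\ge1/\sqrt2$ along the solution, and the Jacobian is block triangular. So each system has an $\ell$-regular branch, with a common $\ell$. If $b_j=1$, then $z_j^2=\omega$ winds once around the origin for $0\le s\le1$, and $z_j(1)=-1$. If $b_j=0$, then $z_j^2$ stays in the closed upper half-plane, and $z_j(1)=1$.

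At $s=1$ we have $\omega=1$ and $\lambda_j=0$, so both $F_j^0$ and $F_j^1$ vanish. The endpoint $x^b$ of each branch therefore solves all $2^J$ systems. Apply Theorem~\ref{thm:real} and set $W^b=W[1,x^b]$. The entry associated with the gate $(1-\re z_j)/4$ equals $b_j$.
\end{proof}

\subsection{Reversible programs}
A \emph{flip} is an operation on a string of bits that changes one target bit if a given conjunction of literals in the other bits is true. Each flip is its own inverse. The following lemma is a standard use of Bennett's method of uncomputation~\cite{Bennett}. We include the proof to obtain the exact form that we need.

\begin{lemma}[A reversible program]\label{lem:rev}
From a formula $Q_1x_1\cdots Q_Jx_J\,\psi$, with $\psi$ in conjunctive normal form, one can construct in polynomial time a list of flips with the following property. Running the list $4^J$ times on the zero string leaves the truth value of the formula in a designated bit and leaves all other bits zero.
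\end{lemma}

\begin{proof}
Let $f_j(x_1,\dots,x_j)$ be the truth value of the part of the formula after the $j$th quantifier. Then $f_J=\psi$ and $f_{j-1}=f_j(\cdot,0)\diamond_jf_j(\cdot,1)$, where $\diamond_j$ is AND or OR. We use bits $y_0$ and $x_j,y_j,y_j'$ for $1\le j\le J$, together with one bit for each clause. Addition is modulo two.

We define words $P_j$ that add $f_j$ to $y_j$ and restore all other bits, provided that the clause bits and the bits of index greater than $j$ are zero. The word $P_J$ records which clauses are violated, flips $y_J$ if there are none, and erases the record. Let $A_j$ add $y_j$ to $y_j'$ and change $x_j$. Let $B_j$ add $y_j'\diamond_j(y_j+y_j')$ to $y_{j-1}$. Both are short lists of flips. Reading from left to right, set
\[
P_{j-1}=P_j\,A_j\,P_j\,B_j\,P_j\,A_j\,P_j .
\]
The first three factors produce $y_j'=f_j(\cdot,0)$ and $y_j+y_j'=f_j(\cdot,1)$. Then $B_j$ adds $f_{j-1}$ to $y_{j-1}$, and the last three factors undo the first three.

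The word $P_0$ consists of $4^J$ copies of $P_J$, numbered from zero, with separators between them. Suppose that the base four expansion of $t$ ends in a digit $c\le2$ followed by exactly $i$ threes. The separator after copy $t$ is then $B_{J-i}$ if $c=1$, and $A_{J-i}$ otherwise.

Add a counter of $2J$ bits. The required list consists of $P_J$, then each separator conditioned on its pattern of counter digits, and then an increment of the counter modulo $4^J$. The increment changes each counter bit, from highest to lowest, if all lower bits are one. After $4^J$ rounds, $P_0$ has been executed and the counter is again zero.
\end{proof}

\subsection{Running a program along a branch}
Let the list in Lemma~\ref{lem:rev} have $G$ flips acting on $r$ bits. We store bit $j$ in a complex number $z_j$, with $1$ for false and $-1$ for true. Let $j(g)$ be the target of flip $g$. Its condition is represented by a polynomial $\pi_g(z)$, a product of factors $(1\mp\re z_j)/2$ with $j\ne j(g)$. Given loops $\Gamma_g$, that is, complex functions on the unit circle, consider the system
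\begin{equation}\label{eq:machine}
z_j^2=1+\sum_{g:\,j(g)=j}\big(\Gamma_g(e^{i\phi})-1\big)\,\pi_g(z),\qquad 1\le j\le r .
\end{equation}

\begin{lemma}[One round per revolution]\label{lem:mono}
One can construct in polynomial time trigonometric polynomials $\Gamma_g$, with coefficients in $\mathbb Q[i]$ and $\Gamma_g(1)=1$, such that \eqref{eq:machine} has a smooth solution $z(\phi)$, $\phi\in\R$, with the following properties. We have $|z_j|\le2$, and the real Jacobian in $z$ has absolute determinant at least $(2r)^{-2r}$. For each integer $t\ge0$, $z(2\pi t)$ is the string obtained from the zero string by $t$ rounds of the program.
\end{lemma}

\begin{proof}
First use ideal loops. Divide the circle into $G$ equal arcs, starting at $\phi=0$. Let $\Gamma_g^0=e^{iG\phi}$ on the $g$th arc and $\Gamma_g^0=1$ elsewhere.

On the $g$th arc, the equation for each $j\ne j(g)$ is $z_j^2=1$. The equation for the target is $z_{j(g)}^2=e^{iG\phi}$ if the condition of the flip holds, and $z_{j(g)}^2=1$ otherwise. A continuous solution thus performs flip $g$ as $\phi$ crosses this arc. Since flips are invertible, we obtain a continuous solution $z^0(\phi)$ for all real $\phi$, with $z_j^0(0)=1$ and $|z_j^0|=1$.

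Along this solution the Jacobian is block triangular. Its diagonal blocks are multiplication by $2z_j^0$, and only the equation for the current target has off-diagonal terms. In the norm $\max_j|z_j|$, its inverse has norm at most $r$.

The loops $\Gamma_g^0$ are $G$-Lipschitz. Their Fej\'er means of degree $K$ approximate them uniformly to within $O(GK^{-1}\log K)$, and their Fourier coefficients are explicit. Round the coefficients and adjust the constant terms. In polynomial time we obtain $\Gamma_g$ with $\Gamma_g(1)=1$ and $\|\Gamma_g-\Gamma_g^0\|_\infty\le\eta=(C_2Gr)^{-5}$, where $C_2$ is a large absolute constant.

At $z^0(\phi)$, this changes the equations by at most $G\eta$ and the Jacobian by $O(Gr\eta)$. Within distance $1/r$ of $z^0(\phi)$, the second derivatives in $z$ are $O(Gr^2)$. The contraction mapping theorem gives a unique solution $z(\phi)$ within distance $c/(Gr^3)$ of $z^0(\phi)$, for a small absolute constant $c$. The inverse Jacobian there has norm at most $2r$, which gives the bound on the determinant.

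Uniqueness and the implicit function theorem show that $z(\phi)$ is smooth. When $\phi\in2\pi\mathbb Z$, the perturbed and ideal systems coincide, so $z(\phi)=z^0(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Combine \eqref{eq:zeta} with \eqref{eq:machine}, replacing $e^{i\phi}$ by $\omega=\zeta^{4^{J+1}}$ and $e^{-i\phi}$ by $\bar\omega$. The circuit computes $\omega$ by $2J+2$ squarings. The base point is $\zeta=1$, $z=(1,\dots,1)$, and the size is polynomial.

Along the solution, $\phi=2\cdot4^{J+1}\arctan s$, which equals $2\pi\cdot4^J$ at $s=1$. By Lemmas~\ref{lem:rev} and~\ref{lem:mono}, the branch ends at one of two explicit points $x^{\rm false}$ and $x^{\rm true}$, according to the truth value of the formula. At both points $\zeta=i$ and all bits but the designated one equal $1$. The designated bit $z_{\rm out}$ equals $1$ at the first point and $-1$ at the second. Both points solve the system at $s=1$, since there $\omega=1$ and \eqref{eq:machine} reduces to $z_j^2=1$.

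Append $t$ squarings to compute $h=(1-\re z_{\rm out})^{2^t}$. By Theorem~\ref{thm:real}(c), the data are bounded by $2^{\poly(\mathrm{size})}$, independently of $\ell$. We can therefore choose $t=O(\log\mathrm{size})$ so that $2^{2^t}$ exceeds this bound for the enlarged circuit.

Along the branch, $|\zeta|=1$ and $|z_j|\le2$. All gates are thus bounded by $2^{\poly(\mathrm{size})}$. The Jacobian in $(\zeta,z)$ is block triangular, so Lemma~\ref{lem:mono} shows that the branch is $\ell$-regular with $\ell$ polynomial in the size.

Apply Theorem~\ref{thm:real}, and set $W^0=W[1,x^{\rm false}]$ and $W^1=W[1,x^{\rm true}]$. These completions are computable in polynomial time, since all gates have values of polynomial bit length at the two points. The entry associated with $h$ is $0$ in $W^0$ and $2\cdot2^{2^t}$ in $W^1$. Dividing $\Phi$, $W^0$ and $W^1$ by $2^{2^t}$ completes the proof.
\end{proof}

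\begin{remark}[The length of the valley]
In Lemma~\ref{lem:valley}, the clock moves continuously from near $0$ to $1$, and the trajectory stays close to the branch. In the problems above, the unobserved entry that holds $\re\omega$ therefore oscillates exponentially many times, while the loss decreases and the limiting rank remains four. Repeated squaring produces exponentially long valleys in the same way in Nesterov's Chebyshev--Rosenbrock function~\cite{GO}.
\end{remark}

\section{Conclusion}\label{sec:concl}
For the problems constructed here, training converges, forgets its initial condition, and returns a completion of minimal rank. Nevertheless, the choice among the completions of minimal rank is made by the path and cannot be read off from the candidates. No regularizer describes this choice. Unless PSPACE collapses, no efficiently comparable score describes it either, even one that depends on the mask.

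Volume and rank may still be accurate guides on particular classes of problems, such as the examples in~\cite{CMV}. Our results show that a theorem to this effect must restrict the mask or the data. A natural restriction would exclude valleys with nontrivial monodromy.

The argument in the valley uses only upper and lower bounds on the metric. The restrictions on depth and initialization come mainly from the escape from the origin. It would be interesting to extend the results to $N=2$, to $N=\infty$, and to Gaussian initial conditions for square networks.

\end{document}
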